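\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\Oh}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\fie}{\varphi}
\newcommand{\St}{\widetilde S}
\newcommand{\Ft}{\widetilde F}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ch}{ch}
\renewcommand{\labelenumi}{(\roman{enumi})}
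\numberwithin{equation}{section}

\begin{document}
\title{The bicanonical map of surfaces with $p_g=0$\\
and $K^2\ge7$ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mendes Lopes and Pardini proved that the bicanonical map $\fie$ of a minimal
complex surface of general type with $p_g=0$ has degree at most $2$ when
$K^2=7,8$ and is birational when $K^2=9$. We determine what becomes of this
theorem over an arbitrary algebraically closed field. The bound
$\deg\fie\le2$ holds in every characteristic, and birationality for $K^2=9$
holds in every characteristic except $2$.

In characteristic $2$, birationality for $K^2=9$ fails exactly when
$h^0(2K)=11$, and then $\fie$ is purely inseparable. Double covers of nodal
K3 surfaces show that this exception occurs.
\end{abstract}

\section{Introduction}

Over $\C$, the bicanonical map $\fie$ of a minimal surface of general type
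with $p_g=0$ and large $K^2$ is well understood. It is a morphism for
$K^2\ge5$ by Reider's theorem \cite{Re}, and it then has degree at most $4$
by a result of Mendes Lopes \cite{ML}. Mendes Lopes and Pardini \cite{MP1}
lowered this bound to $2$ for $K^2=7,8$ and proved that $\fie$ is birational
for $K^2=9$. Later work has studied the surfaces with $\deg\fie=2$
\cite{MP2,Pa,CS}, smaller values of $K^2$ \cite{MP3}, and very ampleness for
$K^2=9$ (see for instance \cite{CK}).

All of this is in characteristic $0$. The proof in \cite{MP1} depends on
Reider's theorem, on Kodaira vanishing and on inequalities for irregular
double covers. These tools cannot be taken for granted in characteristic $p$,
where $\fie$ may also be inseparable. The general theory of pluricanonical
systems in positive characteristic is due to Ekedahl \cite{Ek},
Shepherd-Barron \cite{SB}, and Catanese, Franciosi, Hulek and Reid
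\cite{CFHR}. As far as we know, it does not determine the degree of $\fie$
when $p_g=0$. We remove the hypothesis on the ground field from the theorem
of \cite{MP1}:

\begin{thm}\label{main}
Let $S$ be a minimal surface of general type over an algebraically closed
field $k$ of characteristic $p\ge0$, with $p_g(S)=0$ and $K_S^2\ge7$. Let
$\fie$ be its bicanonical map and $\Si$ the image. Then $K_S^2\le 9$, and:
\begin{enumerate}
\item $\Si$ is a surface and $\deg\fie\le2$;
\item if $p\ne2$ or $K_S^2=9$, then $|2K_S|$ has no base points;
\item if $K_S^2=9$, then either $h^0(2K_S)=10$ and $\fie$ is birational, or
$p=2$, $h^0(2K_S)=11$ and $\fie$ is purely inseparable of degree $2$. In the
second case the normalization of $\Si$ has trivial dualizing sheaf.
\end{enumerate}
\end{thm}

\begin{prop}\label{sharp}
Let $p=2$ and $d\in\{7,8,9\}$. There is a smooth surface $S$ over $k$ with
$K_S$ ample, $p_g(S)=0$ and $K_S^2=d$, whose bicanonical map is purely
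inseparable of degree $2$ onto a surface birational to a K3 surface.
\end{prop}

Thus the theorem of \cite{MP1} is true as stated in characteristic $p$ if and
only if $p\ne2$. We do not decide whether $|2K_S|$ can have base points when
$p=2$ and $K_S^2=7,8$. The proof of (i) allows for them.

Section~\ref{tools} controls $H^1(-K_S)$ and the base points of $|2K_S|$. The
method is Shepherd-Barron's version of Reider's argument \cite{SB}. That
$H^1(-K_S)\ne0$ forces $p=2$ and produces an inseparable double cover is due
to Ekedahl \cite{Ek}. Section~\ref{proof} contains the proof of the theorem.
In place of irregular double covers, it uses the sheaf of canonical forms of
trace zero. Degree $3$ is excluded by a quadratic form attached to this sheaf,
and degree $4$ by a trilinear one. Proposition~\ref{sharp} is proved in
Section~\ref{exa}. The surfaces there are of the kind used by Ekedahl to show
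that his exception occurs. We give the construction in full because we need
$p_g=0$, which is stronger than $\chi=1$ and $b_1=0$.

\paragraph{Notations and conventions}
We write $K=K_S$ and $d=K^2$. The degree of a map is the degree of the field
extension, including the inseparable part. The absolute Frobenius is $\Fr$.
A divisor and its pullback by a birational morphism are denoted by the same
letter. Pencils have no fixed part and integral general member. We use the
Hodge index theorem and the congruence $D^2\equiv KD \pmod 2$ freely.

\section{Inseparable covers and pencils}\label{tools}

In this section and the next, $S$ is as in Theorem~\ref{main}. Since
$H^2(\Oh_S)=0$, the Picard scheme is smooth and $b_1=2h^1(\Oh_S)$. Noether's
formula then reads $d=10-8h^1(\Oh_S)-b_2$. Hence
\[
 H^1(\Oh_S)=0,\qquad \rho(S)\le b_2=10-d,\qquad h^0(2K)=d+1+h^1(-K).
\]
In particular $d\le9$, and every pencil on $S$ is linear. If $d=9$ then
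$\rho(S)=1$, so every divisor $D$ satisfies $9D^2=(KD)^2$, and $3$ divides
$KD$.

We need Bogomolov's theorem in the form of \cite[Theorem~1]{SB}. Let $\cV$ be
a rank $2$ bundle on $S$ with $c_1^2>4c_2$. Then for some $r=p^e$, with $r=1$
if $p=0$, there is an exact sequence
\begin{equation}\label{bog}
 0\to\Oh_S(A)\to\Fr^{e*}\cV\to I_Z\otimes\Oh_S(B)\to0,
\end{equation}
where $Z$ is finite and $A-B$ lies in the positive cone.

\begin{prop}\label{base}
\begin{enumerate}
\item If $H^1(-K)\ne0$, then $p=2$ and there is an integral, flat, purely
inseparable double cover $\pi\colon Y\to S$ with
$\pi_*\Oh_Y/\Oh_S\cong\Oh_S(K)$ and $\omega_Y\cong\Oh_Y$. The field $k(\Si)$
is contained in $k(Y)^2$, which has index $2$ in $k(S)$.
\item If $x$ is a base point of $|2K|$, then $p=2$, $d\le8$, and there is an
effective divisor $B$, singular at $x$, with $KB\le2$ and $B^2\ge2KB-4$.
Moreover there is a subspace $W\subset H^0(2K)$ of dimension at least $d-1$
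whose ratios lie in a subfield of index $2$ of $k(S)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $I=\Oh_S$ and $c=0$ in case (i). Put $I=I_x$ and $c=1$ in case (ii). There
is a nonsplit extension
\[
 0\to\Oh_S\to\cV\to I\otimes\Oh_S(K)\to0
\]
with $\cV$ locally free; in case (ii) this is Serre's construction. We have
$\delta:=c_1^2-4c_2=d-4c>0$.

Take (\ref{bog}) with $r$ minimal, and put $\De=A-B$ and
$\ell=\operatorname{length}Z$. As $KA>0$, the map
$\Oh_S(A)\to\Fr^{e*}I\otimes\Oh_S(rK)$ is nonzero. So we may take $B=rK-A$
effective. In case (ii), its equation at $x$ lies in the ideal $(u^r,v^r)$,
where $u,v$ are local coordinates. Comparing Chern classes, we get
\begin{equation}\label{chern}
 \ell=r^2c-rKB+B^2,\quad \De^2=r^2\delta+4\ell,\quad
 K\De=rd-2KB\ge r\sqrt{d\delta}.
\end{equation}
Since $KB<rd$, the inequality $B^2\ge rKB$ would force $B=0$. Therefore $B=0$
in case (i). Also $r>1$ in both cases: for $r=1$ the extension would split in
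case (i), and parity would give $B^2\ge KB$ in case (ii).

Let $\pi\colon\operatorname{Proj}\Sym\cV\to S$ be the projection and $\xi$ the
tautological class. The inclusion $\Oh_S(A)\subset\Fr^{e*}\cV\subset\Sym^r\cV$
defines a divisor $Y\in|r\xi-\pi^*A|$. Its local equation is $aX_0^r+bX_1^r$
with $a,b$ coprime. By minimality of $r$, the function $a/b$ is not a $p$th
power. So $Y$ is integral, and it is purely inseparable of degree $r$ over
$S$. We have
\[
 \omega_Y=\Oh_Y\bigl((r-2)\xi+\pi^*(2K-A)\bigr),\qquad
 R^1\pi_*\Oh(-Y)=(\Sym^{r-2}\cV)^\vee(A-K).
\]
By Riemann--Roch, these give
\begin{align*}
 \omega_Y\cdot\pi^*K&=rd-(r-1)K\De,\\
 \chi(\Oh_Y)&=1+\frac{r-1}{8}\Bigl(8+\De^2-2K\De+\frac{r(r-2)}3\,\delta\Bigr).
\end{align*}

Suppose that $r\ge3$. As $4\delta>d$, (\ref{chern}) shows that
$\omega_Y\cdot\pi^*K<0$. Hence $h^2(\Oh_Y)=0$ and $\chi(\Oh_Y)\le1$, that is,
\[
 8+r^2\delta-2rd+\frac{r(r-2)}3\,\delta+4\ell+4KB\le0.
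\]
This is impossible for $\delta=d$. For $\delta=d-4$ the left side is at least
$4(r^2-4r+2)$. So $r=3$, and the inequality becomes $d+\ell+KB\le8$. Now
$\ell=9-3KB+B^2$ is odd, so $d=7$, $KB=0$ and $B^2=-8$. Since $\rho(S)\le3$,
the $(-2)$-curves of $S$ form a configuration $A_1$, $2A_1$ or $A_2$. Thus $B$
is twice a reduced normal crossing divisor. Its equation at $x$ is then $u^2$
or $u^2v^2$, and neither lies in $(u^3,v^3)$.

We conclude that $r=p=2$. Then $\omega_Y=\pi^*\Oh_S(B)$, $R^1\pi_*\Oh_Y=0$,
and there is an exact sequence
\[
 0\to\Oh_S\to\pi_*\Oh_Y\to\Oh_S(K-B)\to0 .
\]
Squaring maps $H^0(Y,\pi^*K)$ bijectively onto a subspace $W$ of $H^0(2K)$,
whose ratios lie in $k(Y)^2$.

In case (i) we have $B=0$ and $\ell=0$, so $Y\to S$ is finite and flat. Since
$H^0(K)=H^1(K)=0$, the sequence gives $h^0(Y,\pi^*K)=h^0(2K)$. Hence
$W=H^0(2K)$.

In case (ii), (\ref{chern}) gives $B^2\ge2KB-4$ and $KB\le d-\sqrt{d(d-4)}<3$.
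As $B\ne0$, this excludes $d=9$. Finally,
$h^2(Y,\pi^*K)=h^0(Y,\pi^*(B-K))=0$, so
\[
 \dim W\ge\chi(K)+\chi(2K-B)=d+2+\tfrac12(B^2-3KB)\ge d-1. \qedhere
\]
\end{proof}

\begin{lem}\label{pencil}
Every pencil $|F|$ on $S$ has $KF\ge3$.
\end{lem}

\begin{proof}
Otherwise $KF=2$ and $F^2=0$, so $|F|$ is a fibration in curves of arithmetic
genus $2$. Since $H^0(K)=H^1(K)=0$, the space $H^0(K+F)$ restricts
isomorphically onto $H^0(\omega_{F_0})$ for every fibre $F_0$. In particular
it has dimension $2$.

By parity there are no multiple fibres. Since $\rho(S)\le3$, at most one fibre
is reducible, and it has the form $a_1C_1+a_2C_2$. The relations $FC_i=0$ and
$KF=2$, together with adjunction, force $a_1=a_2=1$.

The dualizing sheaf is globally generated on every integral fibre, and on
$C_1+C_2$ if $C_1C_2\ge2$ \cite[Theorem~3.3]{CFHR}. If $C_1C_2=1$, both curves
have arithmetic genus $1$, and the base ideal of $|K+F|$ is the maximal ideal
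of the node $C_1\cap C_2$. In either case $(K+F)^2\le1$. But $(K+F)^2=d+4$.
\end{proof}

\begin{cor}\label{finite}
A subspace of $H^0(2K)$ of dimension at least $d-1$ defines a generically
finite map.
\end{cor}

\begin{proof}
If the map were composed with a pencil $|F|$, we would have
$2d\ge(d-2)KF\ge3(d-2)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Statement (ii) follows from Proposition~\ref{base}, and $\Si$ is a surface by
Corollary~\ref{finite}. Put $n=\deg\fie$ and $m=\deg\Si$, and let $H$ be the
hyperplane class. Let $|M|$ be the moving part of $|2K|$, and let $\St\to S$
be obtained by successively blowing up its base points. Write $L$ for the
pullback of $H$ to $\St$, and set
\[
 E=K_{\St}-K,\qquad N=2K-L.
\]
Then $N\ge E\ge0$, and
\begin{equation}\label{basic}
 nm=L^2\le M^2\le4d,\qquad KL\le2d,\qquad 0\le EL\le M^2-L^2 .
\end{equation}
Since $m\ge h^0(2K)-2\ge d-1$, we have $n\le4$. We first exclude $n=3,4$, and
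then study $n=2$ for $d=9$.

\subsection{Images of minimal degree}

\begin{lem}\label{scroll}
If $n=4$, then $m>h^0(2K)-2$.
\end{lem}

\begin{proof}
Otherwise $\Si$ is a surface of minimal degree $m\ge6$, hence is ruled by
lines. The ruling gives a pencil $|F|$ on $S$ whose strict transform $\Ft$
satisfies $L\Ft\le4$.

We have $M^2\ge4m\ge4d-4$. By the index theorem and parity this forces
$KM=2d$. Thus $KN=0$ and $N^2=L^2-4d\ge-4$. The Cauchy--Schwarz inequality in
$K^\perp$ gives
\[
 2KF-4\le N\Ft\le2\sqrt{(KF)^2/d-\Ft^2}.
\]
Here $\Ft^2\ge0$, $d\ge7$ and $KF\ge3$. It follows that $KF=3$, $F^2=1$ and
$\Ft^2=0$. So the base point $x$ of $|F|$ is a base point of $|2K|$.

Let $B$ be the divisor given by Proposition~\ref{base}(ii). It is singular at
$x$, so $FB\ge2$. On the other hand, $KB\le2$ and $B^2\ge2KB-4$ give
\[
 FB\le\frac{3KB}{d}+
 \sqrt{\Bigl(\frac9d-1\Bigr)\Bigl(\frac{(KB)^2}{d}-B^2\Bigr)}<2,
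\]
a contradiction.
\end{proof}

\begin{cor}\label{special}
If $H^1(-K)\ne0$, then $p=2$ and $\fie$ is purely inseparable of degree $2$.
\end{cor}

\begin{proof}
By Proposition~\ref{base}(i), $n$ is even. If $n=4$, then
$d\le h^0(2K)-2\le m\le d$, which contradicts Lemma~\ref{scroll}. So $n=2$ and
$k(\Si)=k(Y)^2$.
\end{proof}

Until the end of \S\ref{deg4} we assume that $H^1(-K)=0$, so that
$\Si\subset\pp^d$. Let $\Si'$ be the normalization of $\Si$. Let
$\Ga\subset\Si'$ and $C\subset\St$ be the pullbacks of a general hyperplane.
The curve $\Ga$ is integral and lies in the smooth locus of $\Si'$; let $g$ be
its arithmetic genus. Since $H^1(\Oh_S)=0$, we have $h^0(C,L)=d$. Hence
\begin{equation}\label{section}
 h^0(\Ga,H)=d,\qquad g=m-d+1+h^1(\Ga,H).
\end{equation}

Suppose that $n\ge3$. Then $m\le4d/3\le2d-3$, so $h^1(\Ga,H)=0$ by Clifford's
theorem, and $m\ge2g+1$. Therefore $\Ga$ is embedded in $\pp^d$, and
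$\Si'\to\Si$ is an isomorphism along $\Ga$. By Bertini's theorem $\Ga$ is
smooth, of genus $g=m-d+1$.

\subsection{The case $\deg\fie=3$}

Suppose that $n=3$. If $|2K|$ has no base points, then $m=4d/3$. If it has
base points, the space $W$ of Proposition~\ref{base}(ii) defines a generically
finite map by Corollary~\ref{finite}. The degree of this map is divisible by
$2$ and by $3$, and its image has degree at least $d-3$. So
$3m=L^2\ge6(d-3)$. In both cases
\begin{equation}\label{large}
 9m>10d,\quad\text{and in particular } g\ge2.
\end{equation}

The map $f\colon C\to\Ga$ is a flat Gorenstein triple cover, and
$\omega_C=\Oh_C(K+E+L)$. Let $\cE$ be the kernel of the trace map
\[
 f_*\Oh_C(K+E)\longrightarrow\omega_\Ga(-H),
\]
which is surjective. By \cite{CE}, $C$ is a divisor of relative degree $3$ in
$\pp(\cE)$. Hence multiplication gives an isomorphism
$\Sym^2\cE\cong f_*\Oh_C(2K+2E)$. Riemann--Roch gives $2\deg\cE=m+KL+EL-2d$.
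By (\ref{basic}),
\begin{equation}\label{disc}
 2(m-\deg\cE)\ge4(m-d)=4(g-1)>0.
\end{equation}

The effective divisor $N+2E=2K+2E-L$ defines a nonzero map
$s\colon\Oh_\Ga(H)\to\Sym^2\cE$. We claim that $s$ factors through
$\beta^{\otimes2}$ for some line subbundle $\beta\subset\cE$.

If $p\ne2$, this holds because the discriminant of $s$ vanishes, by
(\ref{disc}). If $p=2$, the image of $s$ in $\Sym^2\cE/\Fr^*\cE=\det\cE$
vanishes for the same reason. So $s$ spans a line subbundle of $\Fr^*\cE$ of
degree at least $m$. Its second fundamental form for the canonical connection
is a section of a line bundle of degree at most $2g-2-2(m-\deg\cE)<0$. The
subbundle therefore descends to $\cE$, and the claim follows.

Let $\delta\in|2\beta-H|$ be the divisor of zeros of
$\Oh_\Ga(H)\to\beta^{\otimes2}$. Let $x$ be the section of $K+E-f^*\beta$ on
$C$ given by $\beta\subset\cE$. Then
\begin{equation}\label{square}
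 (N+2E)|_C=f^*\delta+2\dv(x).
\end{equation}
We deduce that $\dv(x)+f^*\delta\ge E|_C$. This is clear if $E=0$ or if $C$ is
smooth. If $E\ne0$, then $p=2$ and the map $\St\to\Si$ is separable. Its
differential is nonzero at every point of $C$, since otherwise the fibre
through that point would have length at least $4$. A general hyperplane thus
has smooth pullback $C$.

It follows that $f^*(\beta-\delta)$ injects into $\Oh_C(K)$. We have
$\deg(\beta-\delta)=(m-\deg\delta)/2$, and (\ref{square}) gives
$3\deg\delta\le2KL+2EL-3m$. Riemann--Roch on $\Ga$ yields
\[
 h^0(C,K)\ge d-\tfrac13(KL+EL).
\]
On the other hand, $L\le L+E\le2K$ and $H^1(\St,E)=0$. So
$h^1(C,K)=h^0(C,L+E)=d$, and Riemann--Roch on $C$ yields
\[
 h^0(C,K)=d+\tfrac12(KL-EL-3m).
\]
Comparing the two, we get $9m\le5KL-EL\le10d$. This contradicts
(\ref{large}), so $n\ne3$.

\subsection{The case $\deg\fie=4$}\label{deg4}

Suppose that $n=4$. By Lemma~\ref{scroll} we have $m=d$. So $|2K|$ has no base
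points, and $\Ga$ is an elliptic normal curve. Consequently $\Si$ is normal
and $\omega_\Si=\Oh_\Si(-H)$. It is not a cone over $\Ga$, because $b_1(S)=0$.

By the classification of such surfaces \cite{HW}, and since $d\ge7$, the
surface $\Si$ is isomorphic to a smooth quadric, to a quadric cone, or to the
blowup of $\pp^2$ along a subscheme of length at most $2$. Let $\Si^0$ be its
smooth locus. We use three properties of these surfaces. Degrees are taken
with respect to $H$.

\begin{itemize}
\item[(a)] \emph{$\Si^0$ has no nontrivial connected finite \'etale cover.}
Indeed, it contains a complete smooth rational curve which is nef and big on
$\Si$, and the preimage of such a curve is connected.

\item[(b)] \emph{$\Omega^1_{\Si^0}$ embeds in a sum of two line bundles of
negative degree.} Indeed, $\Si$ contains an affine plane whose vector fields
$\partial_x,x\partial_x,\partial_y,y\partial_y$ extend to $\Si^0$. The first
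two and the last two span independent rank $1$ subsheaves of the tangent
sheaf, both of positive degree.

\item[(c)] \emph{If a Weil divisor class $\alpha$ has degree $0$ and
$\chi(\Oh_\Si(\alpha))=0$, then $\Si$ is smooth and $\alpha^2=-2$. There is at
most one such class up to sign.} Indeed, the minimal resolution of $\Si$ has
at most one pair of classes of degree $0$ and square $-2$. If $\Si$ is
singular, this pair is $\pm\theta$, where $\theta$ is the exceptional curve.
We can then lift $\alpha$ to $\tilde\alpha$ with
$\tilde\alpha\theta\in\{0,1\}$, and
$\chi(\Oh_\Si(\alpha))=1+\tilde\alpha^2/2\ne0$.
\end{itemize}

Call a coherent sheaf $\cA$ on $\Si$ \emph{admissible} if $\cA$ and $\cA(-H)$
have no cohomology, that is, if $\cA(H)$ is an Ulrich sheaf. Equivalently, the
direct image of $\cA$ under a finite linear projection to $\pp^2$ is a sum of
copies of $\Oh(-1)$ \cite[Proposition~2.1]{ES}.

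An admissible sheaf is reflexive, and its dual is admissible. A saturated
subsheaf of degree $0$ and the corresponding quotient are also admissible, as
one sees on $\pp^2$. The restriction of an admissible sheaf to $\Ga$ has no
cohomology, so it is semistable of degree $0$. Since $\Ga$ is elliptic, the
same holds for its Frobenius pullback.

Regard $\fie$ as a finite map from the canonical model $X$ of $S$. Pullback
induces isomorphisms $H^i(\Oh_\Si)\cong H^i(\Oh_X)$ and
$H^i(\Si,H)\cong H^i(X,2K)$ for all $i$. So $(\fie_*\Oh_X/\Oh_\Si)(H)$ is
admissible. Its dual is the rank $3$ admissible sheaf
\[
 \cG=\ker(\Tr\colon\fie_*\omega_X\to\omega_\Si).
\]
Since $3K=K+\fie^*H$ and $\omega_\Si(H)=\Oh_\Si$, there is a symmetric
trilinear form
\[
 T\colon\cG\times\cG\times\cG\to\Oh_\Si,\qquad T(x,y,z)=\Tr(xyz).
\]

If $p\ne2$, then $\fie$ is separable, and we can describe $T$ at a general
point of $\Si$. Let $w$ be a local generator of $\omega_\Si$, and let $h$ be a
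nonzero bicanonical form. On the four sheets write $x=\xi_i\,\fie^*w$ and
$h=h_i\,\fie^*w^2$. The fibre of $\cG$ is given by $\sum\xi_i=0$ and, up to a
nonzero factor,
\begin{equation}\label{diag}
 T=\sum_{i=1}^4h_i^{-1}\,\xi_i\otimes\xi_i\otimes\xi_i .
\end{equation}

\begin{lem}\label{descent}
Let $p>0$, and let $\mu\colon\Fr^*\cG\to\cA$ be a nonzero map on $\Si^0$, with
$\cA$ admissible. Then there are a nonzero admissible quotient $\cQ$ of $\cG$
and an admissible subsheaf $\cA'\subset\cA$ with $\Fr^*\cQ\cong\cA'$ on
$\Si^0$.
\end{lem}

\begin{proof}
The kernel and the image of $\mu$ are semistable of degree $0$. By (b), the
second fundamental form $\ker\mu\to\operatorname{im}\mu\otimes\Omega^1$
vanishes. Cartier descent gives $\ker\mu=\Fr^*\cG_1$, with $\cG_1\subset\cG$
saturated of degree $0$. Take $\cQ=\cG/\cG_1$, and let $\cA'$ be the
saturation of the image. On $\Si^0$, the map $\Fr^*\cQ\to\cA'$ is an injection
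between bundles of the same rank and degree. So it is an isomorphism.
\end{proof}

We now reach a contradiction in each characteristic.

\paragraph{Characteristic different from $2$ and $3$.}
Consider the ternary cubic form $\Phi(x)=T(x,x,x)$. The Aronhold invariant of
a ternary cubic has degree $4$. It vanishes on sums of three cubes and on
cubics with a singularity worse than a node, but not on triangles.

For the form (\ref{diag}) this invariant is therefore a constant multiple of
$\prod h_i^{-1}$. The constant is nonzero, because
$\sum\xi_i^3=-3(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3)$. So the invariant is a
nonzero section of $(\det\cG)^{-4}$. This sheaf has degree $0$, so the section
has no zeros on $\Si^0$. Hence every cubic in the family is smooth or nodal.

Suppose that the general cubic is smooth. Then the discriminant likewise has
no zeros, and the $j$-invariant is constant. The isomorphisms of $(\cG,\Phi)$
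with a fixed cubic form make up a finite \'etale cover of $\Si^0$. By (a),
$\cG$ is trivial, which contradicts $H^0(\cG)=0$.

Suppose that the general cubic is singular. The scheme of nodes is finite and
unramified over $\Si^0$, so a dominant component is \'etale. By (a) it is a
section, and the two tangent directions along it are globally distinguished.
The node and one tangent line define a filtration of $\cG$ whose quotients
have rank $1$; call their classes $\alpha_1,\alpha_2,\alpha_3$.

The two tangent directions split $\cG/\Oh(\alpha_1)$ as
$\Oh(\alpha_2)\oplus\Oh(\alpha_3)$. In local coordinates,
$\Phi=x_1x_2x_3+ax_2^3+bx_3^3$, and $x_1$ is uniquely determined by $x_2,x_3$.
So $\cG=\bigoplus\Oh(\alpha_i)$, with $\alpha_1+\alpha_2+\alpha_3=0$. Each
summand is admissible, and this contradicts (c).

\paragraph{Characteristic $3$.}
The map $x\mapsto T(x,x,x)$ is additive and defines a map $\Fr^*\cG\to\Oh$. If
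this map is nonzero, the proof of Lemma~\ref{descent} applies, since $\Oh$ is
semistable of degree $0$. It gives an admissible quotient $\Oh(\alpha)$ of
$\cG$ with $3\alpha=0$, which contradicts (c).

So the map is zero, and by (\ref{diag}) the $h_i$ are all equal. In other
words, $h$ is the pullback of a rational bicanonical form on $\Si$. Hence
$2R$ is the pullback of a divisor, where $R$ is the ramification divisor.

Over the strict henselization at the generic point of a branch curve, the
cover splits according to a partition of $4$. A part equal to $1$ would force
$R=0$ there. So the partition is $(2,2)$ or $(4)$, and the ramification is
tame. For the partition $(4)$, the divisor $2R$ has multiplicity $6$ and is
not a pullback.

Thus all inertia groups lie in the Klein subgroup of $S_4$. By (a) and purity
of the branch locus, $\fie$ is Galois with group $(\Z/2)^2$. Then $\cG$ is the
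sum of three admissible eigensheaves $\Oh(\alpha_i)$. The form $T$ is nonzero
and invariant, so it gives a nonzero map
$\Oh(\alpha_1+\alpha_2+\alpha_3)\to\Oh$. Hence
$\alpha_1+\alpha_2+\alpha_3=0$, which again contradicts (c).

\paragraph{Characteristic $2$.}
The map $x\mapsto T(x,x,\cdot)$ defines $\mu\colon\Fr^*\cG\to\cG^\vee$.

Suppose that $\mu=0$. By duality, $x^2\in k(\Si)\,h$ for every rational
section $x$ of $\cG$. The ratios of such sections generate $k(S)$ over
$k(\Si)$, so $k(S)^2\subset k(\Si)$. Both fields have index $4$ in $k(S)$, so
they coincide. Then $S$ is rational, which is absurd.

Hence Lemma~\ref{descent} gives $\Fr^*\cQ\cong\cA'$, with $\cQ$ and $\cA'$
admissible of some rank $t\ge1$. If $\Si$ is smooth, Riemann--Roch gives
$\ch_2(\cQ)=\ch_2(\cA')=-t$. This is impossible, since
$\ch_2(\Fr^*\cQ)=4\ch_2(\cQ)$.

If $\Si$ is singular, there is no admissible sheaf of rank $1$, by (c). So
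$t=3$ and $\Fr^*\cG\cong\cG^\vee$. It follows that $\Fr^{2*}\cG\cong\cG$ on
$\Si^0$. A bundle with this property becomes trivial on a finite \'etale cover
\cite{LS}. By (a) it is trivial, which contradicts $H^0(\cG)=0$.

\medskip
Thus $n\ne4$. Together with Corollary~\ref{special}, this proves
Theorem~\ref{main}(i).

\subsection{The case $K_S^2=9$}

Now $K$ is ample and $\fie$ is a finite morphism. For a divisor $D$ put
$\deg D=KD/3\in\Z$. If $\deg D=i$, then $\chi(D)=1+i(i-3)/2$. For $i\ge4$ the
divisor $D$ is therefore effective. It is numerically connected since
$\rho(S)=1$. As $H^1(\Oh_S)=0$, we get
\begin{equation}\label{van}
 H^1(-D)=0\quad\text{if }\deg D\ge4.
\end{equation}

We recall the following from \cite{Ek}. Let $p=2$, and let $\pi\colon Y\to S$
be the normalization of $S$ in a purely inseparable quadratic extension. Then
$\pi_*\Oh_Y/\Oh_S$ is a line bundle $\Oh_S(D)$, and
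$\omega_Y=\pi^*\Oh_S(K-D)$. The map $z\mapsto \mathrm d(z^2)$ induces a
section $\vartheta$ of $\Omega^1_S(-2D)$ with isolated zeros. A rational
function $f$ lies in $k(Y)^2$ if and only if $\vartheta\wedge\mathrm df=0$.

\begin{lem}\label{insep}
In this situation $H^0(D)=0$. If $\deg D\ge2$, then $h^1(-D)=1$.
\end{lem}

\begin{proof}
The first claim holds because $h^0(\Oh_Y)=1$ and $H^1(\Oh_S)=0$.

Let $\deg D\ge2$. If the extension $\pi_*\Oh_Y$ were split, $Y$ would be
nonreduced, since $H^0(-D)=H^0(-2D)=0$. So $h^1(-D)\ge1$.

Next, twist the sequence $0\to\Oh_S\to\Fr_*\Oh_S\to\Fr_*\Omega^1_S$ by $-D$.
Since $H^1(-2D)=0$ by (\ref{van}), we get $h^1(-D)\le h^0(\Omega^1_S(-2D))$.
The quotient of $\Omega^1_S(-2D)$ by $\vartheta$ embeds in $\Oh_S(K-4D)$,
which has no sections. So $h^1(-D)\le1$.
\end{proof}

Suppose first that $H^1(-K)\ne0$, and let $Y$ be as in
Proposition~\ref{base}(i). The normalization of $Y$ has $D=K+G$ with $G$
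effective. If $G\ne0$, then $\deg D\ge4$ and $D$ is effective, contrary to
Lemma~\ref{insep}. So $Y$ is normal, and the lemma gives $h^0(2K)=11$. By
Corollary~\ref{special} we have $k(\Si)=k(Y)^2$. Squaring therefore identifies
$Y$ with $\Si'$ as an abstract scheme, and $\omega_{\Si'}$ is trivial. This is
the second alternative in (iii).

It remains to exclude the case $H^1(-K)=0$, $n=2$. Let $\psi\colon S\to\Si'$
be the induced map, and put $j=\deg\psi^*K_{\Si'}$. Here $m=18$, and
adjunction gives $2g-2=18+3j$. By (\ref{section}),
\begin{equation}\label{j}
 h^0(\Ga,K_{\Si'})=h^1(\Ga,H)=g-10=3j/2.
\end{equation}

\paragraph{The separable case.}
Let $\sigma$ be the covering involution. The ideal of its fixed scheme is
locally generated by two elements. So it equals $I_Z(-R)$, where $R$ is an
effective divisor and $Z$ is a finite local complete intersection. Put
$i=\deg R$. The Lefschetz number of $\sigma$ is $3$. The residual intersection
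formula \cite[Chapter~9]{Fu} then gives
\[
 \operatorname{length}Z=3+R(K+R)=3+3i+i^2.
\]

Let $S_1$ be the blowup of $Z$, with exceptional divisor $E_1$. It is
Gorenstein, with $\omega_{S_1}=\Oh(K+E_1)$, $\chi(\Oh_{S_1})=1$ and
$E_1^2=-\operatorname{length}Z$.

The blowup of $S\times S$ along the diagonal is a flat double cover of the
Hilbert scheme of two points of $S$. The strict transform of the graph of
$\sigma$ is $S_1$, and it is the full preimage of its image $Y_1$ in the
Hilbert scheme. So $u\colon S_1\to Y_1$ is a flat double cover of an integral
Gorenstein surface. We have $u_*\Oh/\Oh=\cL^{-1}$ with $u^*\cL=\Oh(R+E_1)$,
and $u^*\omega_{Y_1}=\Oh(K-R)$. Riemann--Roch gives
\[
 1=2\chi(\Oh_{Y_1})+\tfrac14(R+E_1)(K+E_1),
 \quad\text{that is,}\quad \chi(\Oh_{Y_1})=\frac{7+i^2}{8}.
\]
Since $p_g=0$, we have $H^0(K-R)=0$. Hence $\chi(\Oh_{Y_1})\le1$, and $i=1$.

Now $\psi^*K_{\Si'}=K-R$ has degree $2$, and (\ref{j}) gives
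$h^0(C,K-R)\ge3$. But $H^0(K-R)=0$, and $H^1(K-R-C)=H^1(-K-R)=0$ by
(\ref{van}). So $H^0(C,K-R)=0$, a contradiction.

\paragraph{The inseparable case.}
Here $p=2$. Let $Y$ be the normalization of $S$ in $k(\Si)^{1/2}$, with $D$
and $\vartheta$ as above. Squaring identifies $Y$ with $\Si'$, and
$\psi^*K_{\Si'}=2(K-D)$.

The curve $\Ga$ maps birationally onto a nondegenerate curve of degree $18$ in
$\pp^8$. Castelnuovo's bound for the arithmetic genus of an integral curve
holds in every characteristic \cite{Ba,Ra}, and it gives $g\le13$. By
(\ref{j}), $j$ is $0$ or $2$. So $\deg D$ is $3$ or $2$.

Suppose that $\deg D=3$. Then $\chi(D)=1$ and $H^0(D)=0$, so $K-D$ is
effective of degree $0$. Thus $D=K$, and Lemma~\ref{insep} gives
$H^1(-K)\ne0$, contrary to our assumption.

Suppose that $\deg D=2$. For a nonzero $s\in H^0(2K)$, the differential
$\mathrm ds$ is well defined, because $\Oh_S(2K)$ is a square. The quotient
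$(\vartheta\wedge\mathrm ds)/s$ does not depend on $s$, since the ratios of
bicanonical forms lie in $k(Y)^2$. As $|2K|$ has no base points, this quotient
is a regular section of $K-2D$. It is therefore zero.

So every bicanonical form is the square of a section of $\pi^*K$. Hence
$h^0(K+D)=h^0(Y,\pi^*K)=10$. Since $\chi(K+D)=6$, we get $h^1(-D)=4$. This
contradicts Lemma~\ref{insep}, and completes the proof of
Theorem~\ref{main}. \qed

\section{Examples}\label{exa}

The following construction proves Proposition~\ref{sharp}.

\begin{ex}
Let $p=2$. Let $P$ be a smooth del Pezzo surface of degree $d\in\{7,8,9\}$,
and let $G\in H^0(-2K_P)$ be general. The system $|{-2K_P}|$ generates
$2$-jets. So $\mathrm dG$ has finitely many zeros, all nondegenerate, and $G$
does not vanish at them.

\emph{The K3 surface.} Write locally $G=g\tau^2$, where $\tau$ generates
$\Oh_P(-K_P)$. Let $Y$ be the surface with the same underlying space as $P$
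and with structure sheaf
\[
 \Oh_Y=\Oh_P^2\oplus\Oh_P^2\,g\subset\Oh_P,
\]
where $\Oh_P^2$ is the sheaf of squares. Thus $Y$ is the double cover of the
Frobenius twist of $P$ obtained by taking a square root of the twist of $G$.

The surface $Y$ is smooth away from the zeros of $\mathrm dG$. At such a zero,
$g$ equals $xy$ plus a square in suitable formal coordinates. So $Y$ has there
the node $k[[x^2,xy,y^2]]$.

The sections $\tau^2$ generate an ample line bundle $H_Y$ on $Y$, of which $G$
is a section. The double cover formulas give
\[
 \omega_Y=\Oh_Y,\quad H^1(\Oh_Y)=H^1(H_Y)=0,\quad
 h^0(H_Y)=d+2,\quad H_Y^2=2d.
\]
In particular, the minimal resolution of $Y$ is a K3 surface.

Put $\cM=\Oh_P/\Oh_Y$. This is a reflexive $\Oh_Y$-module of rank $1$; at a
node it is the odd part of $k[[x,y]]$. The cohomology sequence gives
\[
 H^0(\cM)=0,\qquad H^1(\cM)\cong H^2(\Oh_Y)=k.
\]
Away from the nodes, the pullback of $\cM$ to $P$ is
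$\Omega^1_{P/Y}=\Omega^1_P/\Oh_P(2K_P)\,\mathrm dG\cong\Oh_P(-K_P)$. Squaring
the transition functions, we obtain $\cM^{\otimes2}\cong H_Y$ there.

\emph{The double covers.} Let $(e_{ab})$ be a cocycle, on an affine cover
$(U_a)$ of $Y$, which represents a nonzero class $e\in H^1(\cM)$. Since
$H^1(H_Y)=0$, we can write $e_{ab}^2=s_a-s_b$ with $s_a\in H^0(U_a,H_Y)$.

For $t\in k$, make $\Oh_Y\oplus\cM^\vee$ into an algebra over $U_a$ by setting
$\lambda\lambda'=\langle\lambda\otimes\lambda',\,G+t^2s_a\rangle$ for
$\lambda,\lambda'\in\cM^\vee$. These algebras glue by
$\lambda\mapsto\lambda+t\langle\lambda,e_{ab}\rangle$. We obtain a flat family
of surfaces $S_t$, with finite purely inseparable maps $\pi\colon S_t\to Y$ of
degree $2$.

We claim that $S_0$ is smooth. At a node, $G$ is a unit. So the products of
the two generators of $\cM^\vee$ generate the maximal ideal of $\Oh_Y$, and
the maximal ideal of $\Oh_{S_0}$ has two generators.

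Away from the nodes, let $\nu$ be a local generator of $\cM$ and write
$\tau^2=v\nu^2$ with $v$ a unit. Then $S_0$ is given by $z^2=vg$. Let
$\partial$ be the derivation of $\Oh_Y$ over $\Oh_P^2$ with $\partial g=1$.
The functions $\partial v/v$ glue to a section of $H_Y^{-1}$, so they vanish.
Hence $\partial(vg)=v$ is a unit, and the claim follows.

\emph{The invariants.} Choose $t\ne0$ such that $S=S_t$ is smooth. We have
$2K_S=\pi^*H_Y$, so $K_S$ is ample and $K_S^2=d$. By duality there is an exact
sequence
\[
 0\to\cM\to\pi_*\omega_S\to\Oh_Y\to0
\]
with extension class $te\ne0$. As $H^0(\cM)=0$, it follows that $p_g(S)=0$.

Finally, $h^0(2K_S)\ge h^0(H_Y)=d+2$, so $H^1(-K_S)\ne0$. By
Corollary~\ref{special}, the bicanonical map is purely inseparable of degree
$2$. The ratios of the sections of $H_Y$ generate $k(Y)$, so the bicanonical
image is birational to $Y$.
\end{ex}

\begin{thebibliography}{99}

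\bibitem{Ba} E. Ballico, \emph{On singular curves in the case of positive
characteristic}, Math. Nachr. \textbf{141} (1989), 267--273.

\bibitem{CE} G. Casnati and T. Ekedahl, \emph{Covers of algebraic varieties I.
A general structure theorem, covers of degree $3,4$ and Enriques surfaces},
J. Algebraic Geom. \textbf{5} (1996), 439--460.

\bibitem{CFHR} F. Catanese, M. Franciosi, K. Hulek and M. Reid,
\emph{Embeddings of curves and surfaces}, Nagoya Math. J. \textbf{154} (1999),
185--220.

\bibitem{CK} F. Catanese and J. Keum, \emph{The bicanonical map of fake
projective planes with an automorphism}, arXiv:1801.05291.

\bibitem{CS} Y. Chen and Y. Shin, \emph{A characterization of Inoue surfaces
with $p_g=0$ and $K^2=7$}, arXiv:1708.08061.

\bibitem{ES} D. Eisenbud and F.-O. Schreyer, \emph{Resultants and Chow forms
via exterior syzygies}, J. Amer. Math. Soc. \textbf{16} (2003), 537--579.

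\bibitem{Ek} T. Ekedahl, \emph{Canonical models of surfaces of general type in
positive characteristic}, Publ. Math. IH\'ES \textbf{67} (1988), 97--144.

\bibitem{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{HW} F. Hidaka and K. Watanabe, \emph{Normal Gorenstein surfaces with
ample anti-canonical divisor}, Tokyo J. Math. \textbf{4} (1981), 319--330.

\bibitem{LS} H. Lange and U. Stuhler, \emph{Vektorb\"undel auf Kurven und
Darstellungen der algebraischen Fundamentalgruppe}, Math. Z. \textbf{156}
(1977), 73--83.

\bibitem{ML} M. Mendes Lopes, \emph{The degree of the generators of the
canonical ring of surfaces of general type with $p_g=0$}, Arch. Math.
\textbf{69} (1997), 435--440.

\bibitem{MP1} M. Mendes Lopes and R. Pardini, \emph{The bicanonical map of
surfaces with $p_g=0$ and $K^2\ge7$}, Bull. London Math. Soc. \textbf{33}
(2001), 265--274.

\bibitem{MP2} M. Mendes Lopes and R. Pardini, \emph{The bicanonical map of
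surfaces with $p_g=0$ and $K^2\ge7$, II}, Bull. London Math. Soc. \textbf{35}
(2003), 337--343.

\bibitem{MP3} M. Mendes Lopes and R. Pardini, \emph{The degree of the
bicanonical map of a surface with $p_g=0$}, Proc. Amer. Math. Soc.
\textbf{135} (2007), 1279--1282.

\bibitem{Pa} R. Pardini, \emph{The classification of double planes of general
type with $K^2=8$ and $p_g=0$}, J. Algebra \textbf{259} (2003), 95--118.

\bibitem{Ra} J. Rathmann, \emph{The uniform position principle for curves in
characteristic $p$}, Math. Ann. \textbf{276} (1987), 565--579.

\bibitem{Re} I. Reider, \emph{Vector bundles of rank $2$ and linear systems on
algebraic surfaces}, Ann. of Math. \textbf{127} (1988), 309--316.

\bibitem{SB} N. I. Shepherd-Barron, \emph{Unstable vector bundles and linear
systems on surfaces in characteristic $p$}, Invent. Math. \textbf{106} (1991),
243--262.

\end{thebibliography}
\end{document}
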